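# UNIPOTENT REPRESENTATIONS: POSITIVITY IN THE REDUCTION MODULO $p$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lusztig conjectured that the reductions modulo $p$ of the unipotent representations of a Chevalley group over $F_p$ are built from certain modular representations $M_w$, whose weights and dimensions satisfy three conditions. We show that for $SL_5$ no choice of the $M_w$ satisfies the condition on weights. We then weaken that condition and prove the whole conjecture, including positivity and the symmetry of the dimensions, in every type.

## Introduction

**0.1.** Let $q$ be a power of a prime $p$ and let $\mathbf k$ be an algebraic closure of $F_p$. Let $G$ be an almost simple, simply connected group over $\mathbf k$, split over $F_p$, with split maximal torus $T$. Let $X\supset X^+$ be the weights and the dominant weights. Let $W$ be the Weyl group, $\mathbf I$ its set of simple reflections, $w_0$ its longest element, $\nu=l(w_0)$, and $h$ the Coxeter number. For $I\subset\mathbf I$ let $\varpi_I$ be the sum of the corresponding fundamental weights. The left and right descent sets of $w\in W$ are written $\mathcal L(w),\mathcal R(w)$.

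Let $\mathcal K$ be the Grothendieck group of $\mathbf k[G(F_q)]$-modules and let $\mathcal K^+$ be the set of classes of actual modules. It contains the Weyl modules $V_\lambda$ ($\lambda\in X^+$) and the reduction $\underline\xi$ modulo $p$ of any complex representation $\xi$.

To $E\in\mathrm{Irr}(W)$ correspond an almost character $R_E$ (see [L84]) and a simple module $E_\spadesuit$ over the asymptotic ring $J$, which has basis $\{t_w;w\in W\}$ (see 1.6). We set $R_{\alpha_w}=\sum_E\mathrm{tr}(t_w,E_\spadesuit)R_E$. Let $\mathcal J$ be the set of $w\in W$ such that $w,w^{-1}$ lie in the same left cell.

**0.2.** Suppose that $q=p$ is large. Conjecture 2.3 of [L21] asserts that there are nonzero $M_w\in\mathcal K^+$ ($w\in\mathcal J$) such that

(a) $\underline\xi=\sum_{w\in\mathcal J}(\xi:R_{\alpha_w})M_w$ for any irreducible unipotent representation $\xi$,

and such that the following hold.

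(i) $M_w$ is a $\mathbf Z$-linear combination of $V_\lambda$ with $\lambda$ very close to $(p-1)\varpi_{\mathcal L(w)}$.

(ii) $\dim M_w=P_w(q)$ with $P_w\in\mathbf Q[u]$ independent of $q$. There is an involution $w\mapsto\tilde w$ of $\mathcal J$ with $u^\nu P_w(u^{-1})=\pm P_{\tilde w}(u)$ and $\mathcal L(\tilde w)=\mathbf I-\mathcal L(w)$.

(iii) The largest power of $u$ dividing $P_w$ is $u^{a(w)}$, where $a$ is Lusztig's $a$-function.

**0.3.** The types $A_1,A_2,B_2,G_2,A_3$ are treated in [L21]. Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson [BFKM25] constructed, in every type, virtual modules satisfying (a) and (i). They found that in type $A_4$ their elements violate both (ii) and positivity. They offer this, together with some uniqueness results, as evidence that these properties do not hold in general.

Our first result excludes every choice of the $M_w$, under a generous reading of "very close". We give $X$ the $W$-invariant Euclidean norm in which the shortest nonzero weights have length $1$.

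**Theorem 0.4.** *Let $G=SL_5$ and let $q=p$ be sufficiently large. There are no $M_w\in\mathcal K^+$ satisfying 0.2(a) such that each $M_w$ is a $\mathbf Z$-linear combination of $V_\lambda$ with $\|\lambda-(p-1)\varpi_{\mathcal L(w)}\|\le p/3$.*

Our main result says that (i) is the only part of the conjecture that has to be changed. Below, "near" means at a distance bounded in terms of the root system alone. We write $L^q_\lambda\in\mathcal K^+$ for the reduction modulo $p$ of the simple module of highest weight $\lambda$ over the quantum group at a root of $1$ of order $q$. If $q=p$ is large and $\lambda$ is restricted, then $L^q_\lambda$ is irreducible, by [AJS94].

**Theorem 0.5.** *Assume that $q>h$, that $p\ne2$, and that $p\neq3$ in type $G_2$. The elements $M_w$ ($w\in\mathcal J$) defined in 2.1 have the following properties.*

(a) *They are nonzero and lie in $\mathcal K^+$.*

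(b) *They satisfy 0.2(a).*

(c) *They satisfy 0.2(ii) and 0.2(iii).*

(d) *$M_w$ is a $\mathbf Z$-linear combination of $V_\lambda$ with $\lambda$ near $(q-1)\mu$, for various dominant $\mu\le\varpi_{\mathcal L(w)}$. Moreover $M_w=M'_w+M''_w$, where $M'_w$ is a nonempty sum of modules $L^q_\lambda$ with $\lambda$ restricted and near $(q-1)\varpi_{\mathcal L(w)}$, and where $M''_w\in\mathcal K^+$ has dimension given by a polynomial in $q$ of degree $<\deg P_w$.*

(e) *If $w_0=-1$, there is an involution $w\mapsto w^!$ of $\mathcal J$ with $P_{w^!}(u)=\pm P_w(-u)$.*

**0.6.** We start from the idea of Deligne and Lusztig [DL25]. They write a unipotent character value at a semisimple element as a graded trace on a coinvariant algebra, and deduce a symmetry in $q$ from a symmetry of that algebra. These coinvariant algebras are the local rings of the fibres of $\mathbf Z[X]$ over $\mathbf Z[X]^W$. We apply the idea to the individual matrix entries of Frobenius on $\mathbf Z[X]$, rather than only to traces.

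The description of $\underline\xi$ by traces on $\mathbf Z[X]$ goes back to Jantzen [J81]. The device of reading the $M_w$ as the coordinates of an element of $J$ is from [BFKM25]. In place of the basis used there we take the Kazhdan–Lusztig basis of the spherical module of the affine Weyl group. (A comparison with canonical bases is also made in [BFKM25].) The main new point is that in this basis, suitably signed, every matrix entry of Frobenius is the character of a module (2.2). Our use of the Perron–Frobenius theorem on cells is in the spirit of [KM16].

**0.7.** We set $\epsilon_w=(-1)^{l(w)}$, $w^*=w_0ww_0$ and $\rho=\varpi_{\mathbf I}$. For $\mu\in X^+$ let $W_\mu$ be its stabilizer and let $I_\mu=W_\mu\cap\mathbf I$. The dominance order is written $\le$.

Let $N=\mathbf Z[X]$, $A=N^W$ and $\delta=\sum_y\epsilon_ye^{y\rho}$. Let $F:N\to N$ be the ring homomorphism $e^\gamma\mapsto e^{q\gamma}$. We use the $A$-bilinear form
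$$(f,g)=\delta^{-1}\sum_{y\in W}\epsilon_y\,y(f\cdot w_0g)\in A.$$
It satisfies $(g,f)=\epsilon_{w_0}(f,g)$ and $(f,yg)=(y^\sharp f,g)$, where $y^\sharp=\epsilon_y(y^*)^{-1}$. We extend $\sharp$ linearly to $\mathbf Z[W]$.

For $\lambda\in X$ let $\chi_\lambda=(e^{\lambda+\rho},1)$. Let $A^+$ be the set of sums of $\chi_\lambda$ with $\lambda\in X^+$. Restriction to $G(F_q)$ gives a homomorphism $A\to\mathcal K$, under which $f$ and $Ff$ have the same image.

Let $\bar S=\oplus_{j=0}^\nu\bar S^j$ be the coinvariant algebra of $W$ on $X\otimes\mathbf Q$. In §§1–4, $q$ is as in 0.5.

## 1. The basis $b_w$

**1.1.** Let $\tilde W=X\rtimes W$, with translations $\tau_\gamma$. Its length function is defined by the dominant alcove with vertex $0$ for the hyperplanes $\langle\,\cdot\,,\check\alpha\rangle\in\mathbf Z$. For $x,y\in\tilde W$ let $n_{y,x}$ be the value at $1$ of the Kazhdan–Lusztig polynomial [KL79], and let $C_x=\sum_yn_{y,x}y$.

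We have $C_xC_y=\sum_zh_{x,y,z}C_z$ with $h_{x,y,z}\in\mathbf N$. On $W$ we use the preorders $\le_L,\le_R,\le_{LR}$ for which $w_0$ is smallest.

Let $\mathcal P$ be the set of $(w,\mu)\in W\times X^+$ with $I_\mu\subset\mathcal R(w)$. The map $(w,\mu)\mapsto w\mu$ is a bijection $\mathcal P\to X$. The element $\tau_\mu$ is the shortest in $W\tau_\mu$, and $w\tau_\mu$ is the longest in $\tau_{w\mu}W$. We set
$$b_{w,\mu}=\sum_{\gamma\in X}n_{\tau_\gamma,w\tau_\mu}e^\gamma,\qquad f_{w,\mu}=|W_\mu|^{-1}C_we^\mu .$$
Each of these families is a $\mathbf Z$-basis of $N$. The map $e^\gamma\mapsto\tau_\gamma C_{w_0}$ is a $W$-isomorphism $N\to\mathbf Z[\tilde W]C_{w_0}$ taking $b_{w,\mu}$ to $C_{w\tau_\mu}$. Finally we set
$$b_w=b_{w,\varpi_{\mathbf I-\mathcal R(w)}},\qquad b^w=\epsilon_{w_0w}b_{w_0w}.$$

**1.2.** We show:

(a) *$b_{w,\mu}-f_{w,\mu}$ is a sum of elements $f_{z,\kappa}$ with $\kappa<\mu$ and $z\le_Rw$.*

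It is standard that $n_{y\tau_\mu,w\tau_\mu}=n_{y,w}$ for $y\in W$, and that the exponents of $b_{w,\mu}$ have dominant conjugates $\le\mu$ (see [L83]).

Next, every $C_x$ is an $\mathbf N$-linear combination of elements $C_zx'$ with $z\in W$ and $x'$ shortest in $Wx'$. This is due to Grojnowski and Haiman [GH07]; here is a proof. We can assume that $x$ is in the non-extended affine Weyl group. For a Kac–Moody algebra with this Weyl group, $n_{y,x}$ is the multiplicity of the simple module $L(x\cdot0)$ in the Verma module $M(y\cdot0)$, by [K90], [KT90]. Let $\mathfrak l$ be the Levi subalgebra with Weyl group $W$. Let $m_z$ be the multiplicity of $L(x\cdot 0)$ in the module parabolically induced from the simple $\mathfrak l$-module of highest weight $zx'\cdot0$. Induction is exact, so $n_{yx',x}=\sum_{z\in W}n_{y,z}m_z$ for $y\in W$. This is the assertion.

Now $C_wC_{\tau_\mu}$ is an $\mathbf N$-linear combination of the $C_x$ which involves $C_{w\tau_\mu}$, and it lies in the span of the $C_zx'$ with $z\le_Rw$. No cancellation is possible, so only $z\le_Rw$ occur in $C_{w\tau_\mu}$.

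Take $x'=\tau_\kappa$. The coefficient of $e^{y\kappa}$ in $b_{w,\mu}$ is $\sum_zm_zn_{y,z}$. It depends only on $yW_\kappa$, hence $m_z=0$ unless $(z,\kappa)\in\mathcal P$. Since the coefficient of $e^{y\kappa}$ in $f_{z,\kappa}$ is $n_{y,z}$, this proves (a).

From (a) and 1.1 we obtain:

(b) *For $z\in W$, $C_zb_{w,\mu}$ is an $\mathbf N$-linear combination of elements $b_{x,\kappa}$ with $\kappa\le\mu$. The coefficient of $b_{x,\mu}$ is $h_{z,w,x}$.*

**Proposition 1.3.** *We have $(b^y,b_x)=\delta_{x,y}$ for $x,y\in W$.*

This is a form of the inversion formulas of [L80], [S97]. We give a direct proof.

Let $\mathcal H$ be the Hecke algebra of $\tilde W$ over $\mathbf Z[v,v^{-1}]$, with standard basis $H_x$, relations $(H_s+v)(H_s-v^{-1})=0$, and bar-invariant basis $\underline H_x\in H_x+\sum_yv\mathbf Z[v]H_y$. Let $\theta_\gamma$ be the Bernstein elements, so that $\theta_\mu=H_{\tau_\mu}$ for $\mu\in X^+$. We identify $\mathcal H\underline H_{w_0}$ with $N[v,v^{-1}]$ by $\theta_\gamma\underline H_{w_0}\mapsto e^\gamma$. By Bernstein's relations [L89], $H_s$ ($s\in\mathbf I$) acts as
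$$(v^{-1}-\psi_s)s+\psi_s,\qquad\psi_s=(v^{-1}-v)/(1-e^{-\alpha_s}).$$
In particular $vH_s$ and $vH_s^{-1}$ preserve $N[v]$. Also, $\underline H_{w\tau_\mu}$ specializes to $b_{w,\mu}$ at $v=1$, and

(a) $\underline H_{w\tau_\mu}\in v^\nu H_we^\mu+\sum_{(x,\kappa)\in\mathcal P}v\mathbf Z[v]\cdot v^\nu H_xe^\kappa$.

Extend $(\,,)$ bilinearly. The adjoint of $s$ is $-s^*$. The adjoint of multiplication by $\psi_s$ is multiplication by $w_0\psi_s=s^*\psi_{s^*}=v^{-1}-v-\psi_{s^*}$. So the adjoint of $H_s$ is $-H_{s^*}^{-1}$, and

(b) $(H_wf,g)=\epsilon_w(f,H_{w^*}^{-1}g)$ for $w\in W$.

For $\mu\in X^+$ we have $H_{w_0}H_{\tau_{-w_0\mu}}=H_{\tau_{-\mu}}H_{w_0}$. It follows that $\overline{\theta_\gamma}=H_{w_0}\theta_{w_0\gamma}H_{w_0}^{-1}$ for all $\gamma$, hence $\overline{e^\gamma}=v^\nu H_{w_0}e^{w_0\gamma}$. Set $[f,g]=v^{-\nu}(f,g)$. Using (b) for $w_0$ we get $[\bar f,\bar g]=\overline{[f,g]}$, where the last bar only inverts $v$.

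For $w,x\in W$, the element $H_{w^*}^{-1}H_x$ is a product of $l((w^*)^{-1}x)$ factors $H_s^{\pm1}$, since $H_{ys}=H_yH_s^{\pm1}$ for any $y,s$. Hence
$$[v^\nu H_we^\mu,v^\nu H_xe^\kappa]=\epsilon_wv^\nu(e^\mu,H_{w^*}^{-1}H_xe^\kappa)\in v^{\nu-l((w^*)^{-1}x)}A[v].$$
This lies in $A[v]$, and it lies in $vA[v]$ unless $x=w_0w$. By (a), if $x\ne w_0w$ then $[\underline H_{w\tau_\mu},\underline H_{x\tau_\kappa}]$ lies in $vA[v]$. Being bar-invariant, it is zero. Thus $(b_w,b_x)=0$ for $x\neq w_0w$.

It remains to compute $(b_w,b_{w_0w})$. Let $\mu=\varpi_{\mathbf I-\mathcal R(w)}$ and $\mu'=\rho-\mu$. Let $\gamma,\gamma'$ be exponents of $b_w,b_{w_0w}$. The only regular dominant weight $\le\rho$ is $\rho$. So $(e^\gamma,e^{\gamma'})=0$ unless $\gamma=y\mu$ and $w_0\gamma'=y\mu'$ for some (unique) $y\in W$. Hence
$$(b_w,b_{w_0w})=\sum_y\epsilon_yn_{y,w}n_{w_0y,w_0w}.$$
A nonzero term has $y\le w$ and $y\ge w$ in the Bruhat order, so the sum is $\epsilon_w$. This proves the Proposition.

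**1.4.** We recall the character formula for the quantum group at a root of $1$ of order $q$. It is due to Kazhdan–Lusztig and Kashiwara–Tanisaki. For our range of $q$ see [ABG04]; for the translation principle, the tensor product theorem and reduction modulo $p$ see [APW91], [J03, II.H].

Consider the dot action of $\tilde W$ in which $\tau_\gamma$ translates by $q\gamma$. Let $x$ be shortest in $Wx$. Let $\kappa\in X^+$ satisfy $\langle\kappa,\check\alpha\rangle<q$ for all roots $\alpha$. Consider
$$\sum_y(-1)^{l(x)+l(y)}n_{w_0y,w_0x}\,\chi_{y\cdot(\kappa-\rho)},$$
where $y$ runs over the elements shortest in $Wy$. If $x\cdot(\kappa-\rho)$ lies in the upper closure of the alcove containing $x\cdot0$, this is the simple character with that highest weight. Otherwise it is $0$.

Take $x=w_0(w\tau_\mu)^{-1}$ with $(w,\mu)\in\mathcal P$. Write $y=y'\tau_{-\gamma}$ with $y'\in W$. Then $n_{w_0y,w_0x}=n_{\tau_\gamma,w\tau_\mu}$, and the sum becomes $\epsilon_{w_0w}\sum_\gamma n_{\tau_\gamma,w\tau_\mu}(e^{\kappa-q\gamma},1)$. Applying the automorphism $-w_0$ and replacing $\kappa$ by $-w_0\kappa$, we obtain:

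(a) *$\epsilon_w(Fb_{w,\mu},e^\kappa)$ is the simple character of highest weight $q\mu+w^{-1}w_0\kappa-\rho$ if $I_\kappa\subset\mathcal L(w_0w)$, and is $0$ otherwise.*

When $\mu=\varpi_{\mathbf I-\mathcal R(w)}$ this highest weight is restricted.

**1.5.** The following fact is well known.

(a) *If $\mu=\varpi_{\mathbf I-\mathcal R(w)}+\lambda$ with $\lambda\in X^+$, then $b_{w,\mu}=\chi_\lambda b_w$.*

Indeed, by 1.4(a) and the tensor product theorem, both sides have the same image under $f\mapsto(Ff,e^\rho)$. This map is injective for a large prime $q$, since the weights $q\gamma-\rho$ are then regular and pairwise non-conjugate.

By (a) and 1.3, $\{b_w\}$ and $\{b^w\}$ are dual $A$-bases of $N$. By (a) and 1.2(b),

(b) $(b^y,C_zb_x)\in A^+$ for $x,y,z\in W$.

**1.6.** We recall some facts on cells in $W$; see [KL79], [L84, §§4,5], [L87], [L03]. Let $c$ be a two-sided cell, let $J_c$ be the span of the $t_w$ with $w\in c$, and let $[c]$ be the cell module over $\mathbf Q$ with basis $\{C_w;w\in c\}$.

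(a) If $x\le_Ly$ then $\mathcal R(x)\supset\mathcal R(y)$; if moreover $x\sim_{LR}y$ then $x\sim_Ly$. The map $x\mapsto w_0x$ reverses $\le_L$ and $\le_{LR}$. If $c'<c$ then $a(c')>a(c)$. Within $c$, every left cell meets every right cell.

(b) The structure constants of $J=\oplus_cJ_c$ lie in $\mathbf N$. If $t_z$ occurs in $t_xt_y$, then $h_{x,y,z}>0$, $z\sim_Rx$, $z\sim_Ly$, $x\sim_Ly^{-1}$ and $\epsilon_x\epsilon_y\epsilon_z=(-1)^{a(z)}$. If $z\sim_Rx$ (resp. $z\sim_Ly$), then $t_z$ occurs in $t_xt_y$ for some $y$ (resp. some $x$). The right cell of $w$ contains a unique distinguished involution $d_w$. For a distinguished involution $d$ we have $t_dt_w=\delta_{d,d_w}t_w$.

(c) There is an algebra isomorphism $\phi:\mathbf Q[W]\to\mathbf Q\otimes J$, which defines $E\mapsto E_\spadesuit$. Identify $[c]$ with $\mathbf Q\otimes J_c$ by $C_w\mapsto t_w$. Then $y\in W$ acts as left multiplication by $\epsilon_y\phi(y)$. In particular, the $W$-endomorphisms of $[c]$ are the right multiplications.

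(d) Say that $E$ belongs to $c$ if $J_cE_\spadesuit\ne0$, that is, if $E\otimes\mathrm{sgn}$ occurs in $[c]$. The smallest $j$ such that $\bar S^j$ contains some $E$ belonging to $c$ is $a(c)$.

**1.7.** Let $N_{\le c}$ be the $\mathbf Q$-span of the $b_{x,\mu}$ with $x\le_{LR}c$, and define $N_{<c}$ similarly. By 1.2(a), $N_{\le c}$ is also spanned by the corresponding $f_{x,\mu}$, so it equals $\sum_{x\le_{LR}c}C_x(\mathbf Q\otimes N)$. It is therefore the sum of the isotypic components of $\mathbf Q\otimes N$ for the representations occurring in some $[c']$ with $c'\le c$. We show:

(a) *For $w\in c$ and $z\in W$ we have $C_zb_w=\sum_{x\in c}h_{z,w,x}b_x$ modulo $N_{<c}$.*

Fix $\mu\in X^+$. The $b_{x,\kappa}$ with $x\in c$, $\kappa\le\mu$ form a basis of a finite dimensional $W$-submodule of $N_{\le c}/N_{<c}$. Let $\Sigma$ be the matrix of $\sum_{z\in W}C_z$ in this basis. This element is fixed by $y\mapsto y^{-1}$, so $\Sigma$ is diagonalizable.

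Group the basis according to $\kappa$ and the left cell $\Gamma$ of $x$. By 1.2(b) and 1.6(a), $\Sigma$ has nonnegative entries and is block triangular. Its diagonal blocks are the matrices $\Sigma_\Gamma$ of the same element on the left cell modules $[\Gamma]$. These have positive entries, by 1.6(b).

For $y\in\Gamma^{-1}\cap\Gamma'$, right multiplication by $t_y$ is a nonzero $W$-map $[\Gamma]\to[\Gamma']$ with nonnegative matrix. It takes a positive eigenvector of $\Sigma_\Gamma$ to a nonzero nonnegative eigenvector of $\Sigma_{\Gamma'}$. So all $\Sigma_\Gamma$ have the same Perron eigenvalue $r$, and the powers of $\Sigma/r$ are bounded.

Suppose that an off-diagonal block $B$, going from $(\kappa,\Gamma)$ to $(\kappa',\Gamma')$, is nonzero. The corresponding block of $\Sigma^n$ is entrywise at least $\sum_{i=0}^{n-1}\Sigma_{\Gamma'}^iB\Sigma_\Gamma^{n-1-i}$. Evaluated on positive left and right eigenvectors, this sum gives a positive constant times $nr^{n-1}$. This contradicts boundedness. So $\Sigma$ is block diagonal, and by 1.2(b) so is the matrix of each $C_z$.

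Since $\mathcal R$ is constant on left cells, (a) follows from 1.2(b).

## 2. The elements $M_w$

**2.1.** For $x,y\in W$ we set $m_{y,x}=(Fb^y,b_x)\in A$, so that $Fb^y=\sum_xm_{y,x}b^x$. For any $w\in W$ we define

(a) $M_w=$ the image in $\mathcal K$ of $m_{w,d_w}=(Fb^w,b_{d_w})$.

For example, in $SL_3$ we have $b^{s_1}=e^{\varpi_1}+e^{s_1\varpi_1}$ and $b_{s_1}=e^{\varpi_2}$, which gives $M_{s_1}=V_{(q-1)\varpi_1}$.

For $x\in W$ and $\lambda,\kappa\in X^+$ with $I_\kappa\subset\mathcal L(x)$ we set
$$\Lambda_{x,\lambda,\kappa}=F(\chi_\lambda)\,(Fb^x,e^\kappa).$$
If $\langle\kappa,\check\alpha\rangle<q$ for all $\alpha$, then by 1.4(a) and 1.5(a) this is the simple quantum character of highest weight

(b) $q(\varpi_{\mathcal R(x)}+\lambda)+x^{-1}\kappa-\rho$.

**Proposition 2.2.** *Each $m_{y,x}$ is a sum of simple characters $\Lambda_{x',\lambda,\kappa}$, with multiplicities in $\mathbf N$ which do not depend on $q$.*

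By 1.2(a), $b_x$ is a sum of elements $f_{z,\kappa}$ with $\kappa\le\varpi_{\mathbf I-\mathcal R(x)}$. For these we have $\langle\kappa,\check\alpha\rangle\le h-1<q$. The map $F$ commutes with $W$, and $C_z^\sharp b^y=\sum_{x'}(b^y,C_zb_{x'})b^{x'}$. Hence

(a) $\displaystyle (Fb^y,f_{z,\kappa})=|W_\kappa|^{-1}\sum_{x'\in W}F\big((b^y,C_zb_{x'})\big)\,(Fb^{x'},e^\kappa).$

By 1.5(b) and 1.4(a), this is a combination of the $\Lambda_{x',\lambda,\kappa}$ with nonnegative rational coefficients independent of $q$. The same is then true of $m_{y,x}$.

For large $q$ the highest weight 2.1(b) determines $x'^{-1}\kappa$. It therefore determines $\kappa$, then $x'$ (which is longest in $W_\kappa x'$), then $\lambda$. As the simple characters form a $\mathbf Z$-basis of $A$, the coefficients are integers. This proves the Proposition.

**2.3.** By 2.2 we have $M_w\in\mathcal K^+$ for all $w\in W$.

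Let $d=d_w$ and $\kappa=\varpi_{\mathbf I-\mathcal R(d)}$. Then $I_\kappa=\mathcal R(d)=\mathcal L(d)=\mathcal L(w)$. The element $f_{d,\kappa}$ occurs in $b_d$. Moreover $(b^w,C_db_w)=h_{d,w,w}>0$, by 1.7(a) and 1.6(b). So 2.2(a) shows that

(a) *$\Lambda_{w,0,\kappa}$ occurs in $m_{w,d}$.*

In particular $M_w\ne0$. This proves 0.5(a).

## 3. Proof of 0.5(b)

**3.1.** Fix an embedding $\mathbf k^*\to\mathbf C^*$, and let $\mathbf T=\mathrm{Hom}(X,\mathbf C^*)$. Let $\sigma\in G(F_q)$ be semisimple. Choose $\dot\sigma\in T$ conjugate to $\sigma$ in $G$, and regard it as a point of $\mathbf T$. The image in $\mathcal K$ of $f\in A$ has Brauer character $f(\dot\sigma)$ at $\sigma$.

Since $G$ is simply connected, the stabilizer $W_\sigma$ of $\dot\sigma$ in $W$ is the Weyl group of its (connected) centralizer. Let $\oplus_j\bar S^j_\sigma$ be the coinvariant algebra of $W_\sigma$. Choose $z\in W$ with $\dot\sigma^q=z(\dot\sigma)$. The formula of [DL25, 2.6] states that for unipotent $\xi$,

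(a) $\displaystyle\mathrm{tr}(\sigma,\xi)=\sum_{E}(\xi:R_E)\sum_j\mathrm{tr}\big(z,(\bar S^j_\sigma\otimes E)^{W_\sigma}\big)q^j.$

Let $N_\sigma=N\otimes_A\mathbf C$, where $A\to\mathbf C$ is evaluation at $\dot\sigma$. Then $F$ induces a linear endomorphism of $N_\sigma$ commuting with $W$.

The algebra $N_\sigma$ is the product of its local rings at the points of $W\dot\sigma$. The substitution $e^\gamma\mapsto e^\gamma(\dot\sigma)\exp\gamma$ identifies the local ring at $\dot\sigma$ with $\mathbf C\otimes\bar S_\sigma$. Hence
$$(N_\sigma\otimes E)^W=\mathbf C\otimes\oplus_j(\bar S^j_\sigma\otimes E)^{W_\sigma}.$$
Since $(\dot\sigma\exp x)^q=z(\dot\sigma\exp(qz^{-1}x))$, the map $F$ acts on the $j$-th summand as $q^jz$. So (a) becomes

(b) $\mathrm{tr}(\sigma,\xi)=\sum_E(\xi:R_E)\,\mathrm{tr}\big(F,(N_\sigma\otimes E)^W\big)$.

This is a form of the formula in [J81], [BFKM25].

**3.2.** The form $(\,,)$ is nondegenerate on $N_\sigma$. The adjoint $F'$ of $F$ is given by $F'b_x=\sum_ym_{y,x}(\dot\sigma)b_y$. It commutes with $W$, so it preserves the images of $N_{\le c}$ and $N_{<c}$. By 1.7(a), the quotient of these images is $\mathbf C\otimes[c]$, with $b_x$ corresponding to $t_x$.

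By 1.6(c), $F'$ acts on this quotient as right multiplication by an element of $\mathbf C\otimes J_c$. Evaluating on the $t_d$ with $d$ distinguished, we find that this element is

(a) $\sum_{w\in c}m_{w,d_w}(\dot\sigma)\,t_w$.

Let $E$ belong to $c$. The form $(\,,)$ makes the $E$-isotypic part of $N_\sigma$ dual to the $(E\otimes\mathrm{sgn})$-isotypic part. So the trace in 3.1(b) is the trace of right multiplication by (a) on
$$\mathrm{Hom}_W(E\otimes\mathrm{sgn},\mathbf C\otimes[c])=\mathrm{Hom}_J(E_\spadesuit,\mathbf C\otimes J_c).$$
This trace is $\sum_w m_{w,d_w}(\dot\sigma)\,\mathrm{tr}(t_w,E_\spadesuit)$.

If $w\notin\mathcal J$, then $t_w=t_dt_wt_{d'}$ with $t_{d'}t_d=0$, so $\mathrm{tr}(t_w,E_\spadesuit)=0$. Hence the two sides of 0.2(a) have the same Brauer character. This proves 0.5(b).

## 4. The polynomials $P_w(u)$

**4.1.** We now take $\sigma=1$, so that $N_1=\mathbf C\otimes\bar S$ and $F=\sum_jq^j\mathrm{pr}_j$, where $\mathrm{pr}_j$ is the projection onto $\bar S^j$. By Weyl's dimension formula, the value of $(e^\gamma,e^{\gamma'})$ at $1$ is homogeneous of degree $\nu$ in $(\gamma,\gamma')$. So $(\,,)$ pairs $\bar S^j$ with $\bar S^{\nu-j}$. We define
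$$P_{y,x}(u)=\sum_j(\mathrm{pr}_jb^y,b_x)u^j\in\mathbf Q[u],\qquad P_w=P_{w,d_w}.$$
Then $\dim M_w=P_w(q)$. Since $(\mathrm{pr}_{\nu-j}b^y,b_x)=(b^y,\mathrm{pr}_jb_x)$, the definition of $b^y$ gives

(a) $u^\nu P_{y,x}(u^{-1})=\epsilon_x\epsilon_yP_{w_0x,w_0y}(u)$.

For $w\in c$ let $r_w$ be the matrix of right multiplication by $t_w$ on $J_c$, so that $t_xt_w=\sum_y(r_w)_{y,x}t_y$. As in 3.2, any matrix $Z$ commuting with $W$ on $[c]$ equals $\sum_{w\in c}Z_{w,d_w}r_w$. In particular

(b) $(P_{y,x}(u))_{x,y\in c}=\sum_{w\in c}P_w(u)r_w$.

The adjoint of $\mathrm{pr}_j$ acts on $[c]$ as right multiplication by an element $\pi_j\in\mathbf Q\otimes J_c$. The $\pi_j$ are orthogonal idempotents, and $\sum_{w\in c}P_w(u)t_w=\sum_j\pi_ju^j$. We have $\pi_j\ne0$ if and only if $\bar S^j$ contains some $E$ belonging to $c$.

**4.2.** We prove 0.2(ii). For a matrix $Z$ indexed by $c$, define matrices $Z^\top,Z^\vee$ indexed by $w_0c$ by
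$$Z^\top_{w_0x,w_0y}=Z_{y,x},\qquad Z^\vee_{w_0x,w_0y}=\epsilon_x\epsilon_yZ_{y,x}.$$
By 1.3 and 1.7(a), the form $(\,,)$ induces a perfect pairing between $[w_0c]$ and $[c]$, for which $Z^\vee$ is the adjoint of $Z$. So $r_w^\vee$ commutes with $W$.

By the parity statement in 1.6(b), $r_w^\vee=\eta_wr_w^\top$ with $\eta_w=\epsilon_w(-1)^{a(w)}$. Hence $r_w^\top$ commutes with $W$ and has entries in $\mathbf N$. It is therefore an $\mathbf N$-linear combination of the $r_{w'}$ with $w'\in w_0c$.

Now $(Z^\top)^\top=Z$, and a matrix over $\mathbf N$ with square $1$ is a permutation matrix. Thus $r_w^\top=r_{\tilde w}$ for an involution $w\mapsto\tilde w$ of $W$ taking $c$ to $w_0c$. From 4.1(a),(b) we get

(a) $u^\nu P_w(u^{-1})=\eta_wP_{\tilde w}(u)$.

Let $d=d_w$. We have $(r_{\tilde w})_{w_0d,w_0w}=(r_w)_{w,d}=1$, so $t_{w_0d}$ occurs in $t_{w_0w}t_{\tilde w}$. Hence $\tilde w^{-1}\sim_Lw_0w$ and $\tilde w\sim_Lw_0d$.

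If $w\in\mathcal J$ then $w\sim_Ld$, so $\tilde w\in\mathcal J$. Moreover
$$\mathcal L(\tilde w)=\mathcal R(w_0w)=\mathbf I-\mathcal R(w)=\mathbf I-\mathcal L(w).$$
This proves 0.2(ii).

**4.3.** We prove 0.2(iii). Let $d\in c$ be distinguished. Consider the block of the matrix 4.1(b), at $u=q$, indexed by the right cell of $d$. Since $P_w(q)>0$ for all $w\in W$ (see 2.3), this block has positive entries by 1.6(b).

Its largest eigenvalue is $q^{j(d)}$, where $j(d)$ is the largest $j$ with $t_dJ\pi_j\neq0$. By Perron's theorem, the corresponding projection has positive entries. In other words, every $t_w$ with $w\sim_Rd$ has a positive coefficient in $t_d\pi_{j(d)}$, and $\deg P_w=j(d)$.

Let $d'\in c$ be another distinguished involution, and choose $y$ with $y\sim_Ld$, $y\sim_Rd'$. By positivity $t_yt_d\pi_{j(d)}\neq0$, hence $j(d')\ge j(d)$. So $\deg P_w$ is constant on each two-sided cell.

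By 4.2(a), the order of vanishing of $P_w$ at $0$ is also constant on $c$. It is then the smallest $j$ with $\pi_j\ne0$, which is $a(c)$ by 1.6(d). This completes the proof of 0.5(c). It also gives

(a) $\deg P_w=\nu-a(w_0c)$ for $w\in c$.

**4.4.** We prove 0.5(d). Let $w\in\mathcal J\cap c$, so that $\mathcal R(w)=\mathcal L(w)$. The exponents of $b^w$ have dominant conjugates $\le\varpi_{\mathcal R(w)}$, and neither $b^w$ nor $b_{d_w}$ depends on $q$. This gives the first assertion.

Now expand $m_{w,d_w}$ as in 2.2. Only terms with $w\le_{LR}x'$ occur. Let $M'_w$ be the sum of the terms with $x'\in c$, and let $M''_w$ be the sum of the others.

For $x'\in c$ we have $(b^w,C_zb_{x'})=h_{z,x',w}$, by 1.7(a). So the terms of $M'_w$ have $\lambda=0$ and $x'\sim_Lw$. By 2.1(b) their highest weights are near $(q-1)\varpi_{\mathcal L(w)}$, and they are restricted. By 2.3(a) there is at least one such term.

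Since $\bar S^{\nu-j}\cong\bar S^j\otimes\mathrm{sgn}$, it follows from 1.6(a),(d) that for any two-sided cell $c'$,

(a) *the image of $N_{\le c'}$ in $\bar S$ lies in degrees $\le\nu-a(c')$.*

For the terms of $M''_w$ we have $b^{x'}\in N_{\le c'}$ with $c'<w_0c$. By (a) and 4.3(a), their dimensions are polynomials of degree $<\deg P_w$. This proves 0.5(d).

**4.5.** Assume that $w_0=-1$. Then $w_0$ acts on $\bar S^j$ as $(-1)^j$, and $w_0^\sharp=\epsilon_{w_0}w_0$. Hence in $[c]$ we have
$$\sum_{w\in c}P_w(-u)t_w=\epsilon_{w_0}\,w_0\Big(\sum_{w\in c}P_w(u)t_w\Big).$$
By [M96], [L15], $w_0$ acts on $[c]$ by $t_w\mapsto\pm t_{w^!}$, for an involution $w\mapsto w^!$ preserving each left cell. As $w_0$ is central, this involution also preserves each right cell, so it preserves $\mathcal J$. This proves 0.5(e).

## 5. Proof of Theorem 0.4

**5.1.** In this section $G=SL_5$, $q=p$ is large, and $\mathbf I=\{1,2,3,4\}$. Let $E=\Lambda^2(X\otimes\mathbf Q)$, which corresponds to the partition $(3,1,1)$. Let $\xi=R_E$, an irreducible unipotent representation.

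The cell $c$ to which $E$ belongs satisfies $w_0c=c$ and $a(c)=3$; we have $\nu=10$. By the Robinson–Schensted correspondence, $c$ has six left cells. Each affords $E$ and contains one element of $\mathcal J$. The descent sets of these six elements are the six subsets $I\subset\mathbf I$ with $|I|=2$. Thus 0.2(a) reads
$$\underline\xi=\sum_{|I|=2}M_I .$$

**5.2.** Let $\Xi=f\otimes g\in N\otimes N$. Let $\Theta(\Xi)\in\mathcal K$ be the image of $(Ff,g)$. Define an $A$-linear endomorphism $K(\Xi)$ of $N$, and elements $\Xi_y\in N$ ($y\in W$), by
$$K(\Xi)f'=\sum_{y\in W}(y^{-1}f',g)\,yf,\qquad\Xi_y=\sum_{x\in W}\epsilon_x(yxf)(xw_0g).$$
We extend these definitions linearly in $\Xi$. The operator $K(\Xi)$ commutes with $W$, and a change of summation variable gives $\delta K(\Xi)=\sum_y\Xi_{y^{-1}}\,y$.

Call $\Xi$ *small* if all exponents of all $\Xi_y$ have norm $<(p-1)/2$. We show:

(a) *If $\Xi$ is small, then $K(\Xi)$ depends only on $\Theta(\Xi)$. If moreover $\Theta(\Xi)=\underline\xi$, then $K(\Xi)=\sum_y\mathrm{tr}(y,E)\,y$.*

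Let $\mathbf T_y\subset\mathbf T$ be the finite subgroup on which $e^{p\gamma}=e^{y\gamma}$ for all $\gamma$. Its points represent semisimple classes of $G(F_p)$. On $\mathbf T_y$, the function $\Xi_y$ equals $\delta$ times the Brauer character of $\Theta(\Xi)$.

The character group of $\mathbf T_y$ is $X/(p-y)X$, and nonzero vectors of $(p-y)X$ have norm $\ge p-1$. So $\Xi_y$ is determined by its restriction to $\mathbf T_y$. This gives the first assertion. By 3.1(a), $\xi$ takes the value $\mathrm{tr}(y,E)$ at the points of $\mathbf T_y$ where $\delta\ne0$. So in the second case $\Xi_y=\mathrm{tr}(y,E)\delta$, which proves (a).

**5.3.** Let $\varepsilon_1,\dots,\varepsilon_5$ be the weights of the standard representation. In the algebra $(N\otimes\Lambda^*(X\otimes\mathbf Q))^W$ we set
$$\vartheta_i=\sum_{\gamma\in W\varpi_i}e^\gamma\otimes\gamma,\qquad\vartheta_I=\vartheta_i\wedge\vartheta_j,\qquad\varphi_I=\sum_{y\in W/W_{\varpi_I}}y(e^{\varpi_I}\otimes\varpi_i\wedge\varpi_j),$$
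where $I=\{i<j\}$.

For $\mu\in X^+$ we have $E^{W_\mu}=\Lambda^2((X\otimes\mathbf Q)^{W_\mu})$. Among the dominant $\mu$ with $\mu<\varpi_I$, this is nonzero only when $I=\{2,3\}$ and $\mu=\varpi_1+\varpi_4$. The coefficient of $e^{\varpi_1+\varpi_4}$ in $\vartheta_{23}$ is
$$\sum_{k=2}^4(\varepsilon_1+\varepsilon_k)\wedge(-\varepsilon_k-\varepsilon_5)=-\varepsilon_1\wedge\varepsilon_5=\varpi_1\wedge\varpi_4 .$$
Hence

(a) $\varphi_{23}=\vartheta_{23}-\vartheta_{14}$, and $\varphi_I=\vartheta_I$ for $I\ne\{2,3\}$.

We now pass from $N$ to $\bar S$, keeping the same names. Let $\omega_k=\sum_{i=1}^5(\varepsilon_i^k/k!)\otimes\varepsilon_i$. Then $\omega_k=0$ unless $1\le k\le4$, and $\omega_1\wedge\omega_2\wedge\omega_3\wedge\omega_4\ne0$.

We have $\vartheta_2=\sum_ie^{\varepsilon_i}(\chi_{\varpi_1}-e^{\varepsilon_i})\otimes\varepsilon_i$. The elements $\vartheta_4,\vartheta_3$ are obtained from $\vartheta_1,\vartheta_2$ by $\gamma\mapsto-\gamma$. Hence
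$$\vartheta_1=\omega_1+\omega_2+\omega_3+\omega_4,\qquad\vartheta_2=3\omega_1+\omega_2-3\omega_3-11\omega_4,$$
$$\vartheta_4=\omega_1-\omega_2+\omega_3-\omega_4,\qquad\vartheta_3=3\omega_1-\omega_2-3\omega_3+11\omega_4.$$

The space $\mathcal X=(\bar S\otimes E)^W$ has dimension $6$. The $\omega_k\wedge\omega_l$ ($k<l$) form a basis of it, and so do the $\vartheta_I$. Its part of degree $7$ is spanned by $\omega=\omega_3\wedge\omega_4$. Let $\ell:\mathcal X\to\mathbf Q$ be the coefficient of $\omega$ in the first basis. We find

(b) $\ell(\vartheta_{14})=-2,\qquad\ell(\vartheta_{23})=-66,\qquad\omega\wedge\vartheta_{14}\ne0$.

Each $K(\Xi)$ acts on $\mathcal X$, and $K(f\otimes g)$ maps $\mathcal X$ into the image of $(\mathbf Q[W]f\otimes E)^W$. In particular

(c) $K(e^{\varpi_I}\otimes g)\mathcal X\subset\mathbf Q\varphi_I$.

**5.4.** Let $\Xi=b^y\otimes e^\kappa$, where $c\le_{LR}y$, $\kappa\in X^+$ and $I_\kappa\subset\mathcal L(y)$. We show:

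(a) *$K(\Xi)\omega$ is a multiple of some $\vartheta_I$, and $\ell(K(\Xi)\omega)\ge0$.*

If $y\notin c$, then $b^y\in N_{<c}$. This module does not contain $E$, so $K(\Xi)\omega=0$.

Now let $y\in c$ and $I=\mathcal R(y)$, and let $\Gamma$ be the left cell of $w_0y$. By 1.7(a), the module $U=\mathbf Q[W]b^y$ lies in $\sum_{x\in\Gamma}\mathbf Qb_x+N_{<c}$ and contains $E$ exactly once. So $(U\otimes E)^W$ is a line.

The $W$-module generated by $f_{w_0y,\varpi_I}$, a quotient of $U$, also contains $E$. By 1.2(a) and 5.3, the line is therefore spanned by $\beta=\vartheta_I$ if $I\ne\{2,3\}$. If $I=\{2,3\}$, it is spanned by $\beta=\vartheta_{23}+m\vartheta_{14}$ for some $m\in\mathbf Q$.

We claim that $m=0$. We have $w_0c=c$ and $w_0\Gamma\cap\Gamma=\emptyset$, so by 1.3 the form $(\,,)$ vanishes on $U\times U$. Write $\beta=\sum_kg_k\otimes e_k$ with $g_k\in U$, $e_k\in E$. The element $\beta\wedge\beta$ is $W$-invariant and $\Lambda^4(X\otimes\mathbf Q)=\mathrm{sgn}$. Averaging over $W$ gives
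$$|W|\,\beta\wedge\beta=\delta\sum_{k,l}(g_k,w_0g_l)\otimes e_k\wedge e_l=0.$$
On the other hand $\beta\wedge\beta=2m\,\vartheta_1\wedge\vartheta_2\wedge\vartheta_3\wedge\vartheta_4$. So $m=0$, and the first assertion of (a) follows.

From the definition of $K$ we have
$$|W|\dim\Theta(\Xi)=\mathrm{tr}(FK(\Xi),\bar S)=\sum_jp^j\,\mathrm{tr}(\mathrm{pr}_jK(\Xi),\bar S).$$
The image of $K(\Xi)$ lies in $N_{\le c}$. By 4.4(a), the image of $N_{\le c}$ in $\bar S$ lies in degrees $\le7$, and its part of degree $7$ is a single copy of $E$. So the right side is a polynomial in $p$ of degree $\le7$, and its coefficient of $p^7$ is $6\ell(K(\Xi)\omega)$. By 2.1 this polynomial is positive for all large $p$. This proves (a).

**5.5.** We show:

(a) *There is a finite set $\mathcal S$ of tensors as in 5.4, independent of $p$, such that for large $p$ every composition factor of $\underline\xi$ is $\Theta(\Xi)$ for some $\Xi\in\mathcal S$.*

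For large $p$ these $\Theta(\Xi)$ are irreducible, by 1.4(a) and [AJS94]. By 0.5(b), $\underline\xi$ is a sum of terms $\Theta(f\otimes g)$, where $f\in N\cap N_{\le c}$ and $g\in N$ do not depend on $p$. It is therefore enough to write any such term as a $\mathbf Z$-linear combination, independent of $p$, of elements $\Theta(\Xi)$ with $\Xi$ as in 5.4.

We use induction on the largest value of $\langle\gamma,2\check\rho\rangle$, where $\gamma$ runs over the $W$-conjugates of the exponents of $f$. Since $(Ff,yg)=(F(y^\sharp f),g)$, we can assume that $g=e^\kappa$ with $\kappa\in X^+$. Expand $f$ in the elements $\chi_\lambda b^y$, with $c\le_{LR}y$. By 1.2(a) and 1.5(a) this does not increase the largest value.

A term with $\lambda=0$ is zero or has the required form, by 1.4(a). For $\lambda\ne0$ we have
$$\Theta(\chi_\lambda b^y\otimes e^\kappa)=\Theta(b^y\otimes\chi_\lambda e^\kappa),$$
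and the induction hypothesis applies to $b^y$. This proves (a).

**5.6.** Suppose now that $\underline\xi=\sum_IM_I$, with the $M_I\in\mathcal K^+$ as in 0.4. We write $M_I$ in two ways.

First, by 5.5(a), $M_I=\Theta(\Xi_I)$, where $\Xi_I$ is an $\mathbf N$-linear combination of elements of $\mathcal S$.

Second, we have $\chi_\lambda=(Fe^{\varpi_I},e^{w_0(\lambda+\rho-p\varpi_I)})$. So $M_I=\Theta(e^{\varpi_I}\otimes g_I)$, where the exponents of $g_I$ have norm at most $p/3$ plus a constant.

For large $p$ both tensors are small. By 5.2(a) they define the same operator $K_I$ on $\mathcal X$, and $\sum_IK_I$ is the scalar $|W|/\dim E=20$.

By 5.3(c) we have $K_I\omega\in\mathbf Q\varphi_I$. In particular
$$K_{23}\,\omega=r(\vartheta_{23}-\vartheta_{14})$$
for some $r\in\mathbf Q$. For $I\ne\{2,3\}$ we have $\varphi_I\wedge\vartheta_{14}=0$, whereas $\sum_IK_I\omega=20\omega$ and $\omega\wedge\vartheta_{14}\ne0$. Hence $r\neq0$.

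On the other hand, applying 5.4(a) to the terms of $\Xi_{23}$ gives $K_{23}\,\omega=\sum_Ir_I\vartheta_I$ with $r_I\ell(\vartheta_I)\ge0$ for each $I$. By 5.3(b) this means that $-66r\ge0$ and $2r\ge0$. Hence $r=0$. This contradiction proves Theorem 0.4.
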